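\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\lead}{\operatorname{in}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}

\title{The $\QQ$-Fano 3-folds of Prokhorov, Reid \& Ducat \\ without unprojection}
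\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Ducat's theorem constructing seven families of $\QQ$-Fano 3-folds of index 2 and 3. Each construction begins with a divisorial extraction from a singular curve, which was previously built case by case using unprojection. We obtain all of these extractions at once, as the normalised graph of a few pencils of surfaces.
\end{abstract}

\section*{Introduction}

\paragraph{$\QQ$-Fano 3-folds.} We work over $\CC$. A projective 3-fold $Y$ is \emph{$\QQ$-Fano} if it is $\QQ$-factorial and terminal and $-K_Y$ is ample. Its Picard rank $\rho_Y$ may exceed 1. The \emph{index} $q_Y$ is the largest integer dividing $-K_Y$ in $\Cl Y$. If $-K_Y\sim q_YB$, then minimal generators of $R(Y,B)=\bigoplus_{k\geq0}H^0(Y,kB)$ embed $Y$ in a weighted projective space, and \emph{codimension} refers to this embedding.

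\paragraph{Ducat's construction.} Prokhorov \& Reid \cite{PR} \S6 obtained the cases A.1 and A.2 of Table \ref{Ytable} from $\PP^3$ and the quadric 3-fold, by extracting a singular curve and then contracting a quadric cone containing it. Ducat \cite{D18} replaced the cone by other weighted projective planes and obtained the rest of the table.

\paragraph{The main result.} We give a new proof of the main theorem of \cite{D18}.

\begin{thm}[Ducat]\label{main}
In each case of Tables \ref{Ytable} and \ref{Xtable} there are birational morphisms
\[ X \xleftarrow{\ \sigma\ } X' \xrightarrow{\ \pi\ } Y, \]
where $\sigma$ is a divisorial extraction from a singular curve $\Gamma\subset X$, $Y$ is a $\QQ$-Fano 3-fold with the listed invariants, and $\pi$ is the Kawamata blowup of its point $Q$ of highest index.
\begin{enumerate}
\item In cases A.1--4 the curve $\Gamma$ is irreducible and the diagram is a Sarkisov link.
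\item In cases B.1--2 the curve $\Gamma$ is reducible, $\sigma$ is not extremal and $\rho_Y>1$.
\item The construction gives exactly two families in case A.3, whose general curves $\Gamma$ have non-isomorphic singularities. It gives exactly one family in every other case.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\def\arraystretch{1.4}
\caption{The 3-folds $(Y,B)$.}\label{Ytable}
\begin{center}
\begin{tabular}{c|cccccc}
Case & Ambient space & $\rho_Y$ & codim & $q_Y$ & $B^3$ & Basket \\ \hline
A.1 & $\PP(1^4,2^2,3)$ & 1 & 3 & 2 & $\tfrac73$ & $\tfrac13(1,2,2)$ \\
A.2 & $\PP(1^5,2^2,3)$ & 1 & 4 & 2 & $\tfrac{10}3$ & $\tfrac13(1,2,2)$ \\
A.3 & $\PP(1^3,2^2,3,4,5)$ & 1 & 4 & 2 & $\tfrac75$ & $\tfrac15(1,2,4)$ \\
A.4 & $\PP(1^2,2^2,3^2,4,5)$ & 1 & 4 & 3 & $\tfrac35$ & $2\times\tfrac12(1,1,1)$, $\tfrac15(1,3,4)$ \\ \hline
B.1 & $\PP(1^4,2^2,3,4,5)$ & 4 & 5 & 2 & $\tfrac{12}5$ & $\tfrac15(1,2,4)$ \\
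B.2 & $\PP(1^3,2^2,3,4,5,6,7)$ & 5 & 6 & 2 & $\tfrac{10}7$ & $\tfrac17(1,2,6)$
\end{tabular}
\end{center}
\end{table}

The hard part is the existence of $\sigma$. The curve $\Gamma$ passes through an $A_{r-1}$ point $P$ of a surface $E=(\eta=0)$, with $r=2$, $3$ or $4$, and its ordinary blowup has a 2-dimensional fibre over $P$. In \cite{D18} the extraction comes from a separate unprojection calculation for each curve singularity: those of \cite{PR} \S6.1 and \cite{D16} \S3 for $r=2,3$, and a serial unprojection with 14 equations in codimension 5 for $r=4$.

We use instead $r+1$ smooth surface germs $(h_i=0)$, each meeting $E$ in some of the branches of $\Gamma$, such that
\[ \eta\in\frakm_P\cdot(h_i,h_j)\qquad\text{for } i\neq j. \]
The model is the union of the coordinate axes on the cone $h_0h_1+h_1h_2+h_2h_0=0$. The extraction is the normalised graph of the functions $\eta/h_i$. The displayed condition shows immediately that the fibre over $P$ is a curve and that the graph is smooth outside one point, and at that point we write down three orbinates. No defining equations for $Y$ are needed, not even to find the embeddings in Table \ref{Ytable}.

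\paragraph{Earlier work.} The plan of Steps 1--3 in \S1 is due to Prokhorov \& Reid and Ducat. The curves of \S\ref{curves} are Ducat's, as is the idea of restricting $\Gamma$ by examining the Du Val surfaces through it. No result of \cite{PR,D16,D18} is used in the proof. Blowing up a product of ideals of subcurves is a device familiar from Hironaka's examples \cite{H}. For three concurrent lines the extraction also has a description by blowups and flops, attributed to Hironaka; see Gr\"afnitz \cite{G} \S3, who discusses further curves on type $A$ surfaces. Campo \cite{C} recovers the A.3 families by equivariant unprojection, and Coughlan \& Ducat \cite{CD} construct $\QQ$-Fano 3-folds in codimensions 4 and 5 from cluster varieties.

\paragraph{Quoted results.} Besides Bertini's theorems, Zariski's main theorem and GAGA, we use the following. Here $V$ is a projective $\QQ$-factorial terminal 3-fold.
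\begin{itemize}
\item \emph{Vanishing} (\cite{KMM} Theorem 1-2-5). If $D$ is a Weil divisor and $D-K_V$ is nef and big, then $H^1(V,D)=0$.
\item \emph{Base point freeness} (\cite{KMM} Theorem 3-1-1). If $-K_V$ is ample, then every nef $\QQ$-divisor on $V$ is semiample.
\item \emph{Kawamata's theorem} \cite{K}. The only extremal divisorial contraction from a terminal 3-fold to a terminal singularity $\tfrac1l(1,b,l-b)$ is the blowup with weights $\tfrac1l(1,b,l-b)$, called the Kawamata blowup.
\item \emph{Grothendieck's theorem} (\cite{SGA} XI, 3.14). An isolated hypersurface singularity of dimension 4 is factorial.
\end{itemize}

\section{The construction of the link}

In this section we assume that $\sigma$ exists and construct $Y$. Take $(r,a,e)$ from Table \ref{Xtable} and put
\[ l=ra+r-1,\qquad d=l+re. \]

\begin{table}[ht]
\def\arraystretch{1.4}
\caption{The 3-folds $(X,A)$.}\label{Xtable}
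\begin{center}
\begin{tabular}{c|cccccc}
Case & $X$ & $(r,a,e)$ & $l$ & $d$ & $A^3$ & Example of $g$ \\ \hline
A.1 & $\PP^3$ & $(2,1,2)$ & 3 & 7 & 1 & $1$ \\
A.2 & $X_2\subset\PP^4$ & $(2,1,1)$ & 3 & 5 & 2 & $u$ \\
A.3 & $\PP(1^3,2)$ & $(3,1,3)$ & 5 & 14 & $\tfrac12$ & $1$ \\
A.4 & $X_4\subset\PP(1^2,2^2,3)$ & $(2,2,2)$ & 5 & 9 & $\tfrac13$ & $u^2+t$ \\ \hline
B.1 & $X_3\subset\PP(1^4,2)$ & $(3,1,1)$ & 5 & 8 & $\tfrac32$ & $u^2+t^2$ \\
B.2 & $X_4\subset\PP(1^3,2,3)$ & $(4,1,2)$ & 7 & 15 & $\tfrac23$ & $u^2+t$
\end{tabular}
\end{center}
\end{table}

\paragraph{Step 1: the pair $E\subset X$.} In all six cases we write $X$ as
\begin{equation}\label{X}
X=(xz-y^r=tg)\subset\PP(1,1,a,ra-1,e)_{u,x,y,z,t},
\end{equation}
where $g$ is any form of degree $ra-e$ making $X$ quasismooth. The table gives one such $g$. In cases A.1 and A.3 the equation eliminates $t$. Let $A$ be the class of $\sO_X(1)$. Then $-K_X\sim(a+1+e)A$, and $\Cl X=\ZZ A$ by Grothendieck's theorem.

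The substitution $(x,y,z)=(\alpha^r,\alpha\beta,\beta^r)$ identifies $E=(t=0)\subset X$ with $\PP(1,r,ra-1)_{\alpha,u,\beta}$, and $A|_E=\sO_E(r)$. The only singularities of $X$ are the coordinate point $P_z\in E$ when $ra>2$, of type $\tfrac1{ra-1}(1,a,e)$, and two $\tfrac12(1,1,1)$ points off $E$ in case A.4. All are terminal.

Let $P$ be the coordinate point $P_u$. Quasismoothness gives $g(P)\neq0$. So, setting $u=1$, the functions $x,y,z$ are local coordinates on $X$ at $P$, and $E$ has local equation
\[ \eta=xz-y^r. \]
Near $P$ the surface $E$ is the quotient of $\CC^2_{\alpha,\beta}$ by $\mu_r$ acting with weights $(1,-1)$.

\begin{rmk}
Every quasismooth hypersurface in Table \ref{Xtable} has the form \eqref{X}. In cases A.2 and A.4, completing squares shows that there is only one up to isomorphism. In cases B.1--2 we can write the equation as $xz=f(u,y,t)$, where $C=(f=0)$ is a smooth curve of genus 1, and we need $t$ to vanish at just one point $p\in C$. In B.1 take $p$ to be a flex. In B.2 there are 16 points with $\sO_C(4p)\cong\sO_C(2)$, and we take one of the 12 where $(u:y)$ is unramified.
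\end{rmk}

\paragraph{Step 2: the curve.} Let $\Gamma=(\gamma=0)\subset E$ be a reduced curve of degree $d$, disjoint from $\Sing X$ and smooth away from $P$. Since $d\equiv-1\bmod r$, the equation $\gamma$ has $\mu_r$-weight $-1$ at $P$.

\begin{defn}\label{adm}
The curve $\Gamma$ is \emph{admissible} if there is a projective birational morphism $\sigma\colon X'\to X$ from a $\QQ$-factorial terminal 3-fold, with exceptional divisor $F$, such that:
\begin{enumerate}
\item[(a)] $\sigma$ is the blowup of $\Gamma$ over $X\setminus P$, the fibre over $P$ is a curve, and $-F$ is $\sigma$-ample;
\item[(b)] the birational transform $E'$ of $E$ maps isomorphically to $E$;
\item[(c)] the point $P'\in E'$ over $P$ has type $\tfrac1r(1,1,-1)$, and $X'$ is Gorenstein along $F\setminus P'$.
\end{enumerate}
\end{defn}

These are the conditions imposed in \cite{D18} \S1, Step 3. (The non-Gorenstein point has to be $P'$, because $K_{X'}=\sigma^*K_X+F$ and $F|_{E'}=\Gamma$ is not Cartier there.) For the rest of this section $\Gamma$ is admissible.

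\paragraph{Step 3: contracting $E'$.} We also write $A$ for its pullback to $X'$. Since $E'\sim eA-F$ and $F|_{E'}=\Gamma$, we have
\begin{equation}\label{classes}
-K_{X'}\sim(a+1)A+E',\qquad (kA+mE')|_{E'}=\sO_E(kr-ml).
\end{equation}
Thus $B'=A+\tfrac rlE'$ has degree zero on curves in $E'$. It is positive on every other curve $C$, since $A\cdot C\geq0$ and $E'\cdot C\geq0$, and $A\cdot C=0$ implies $E'\cdot C=-F\cdot C>0$.

The divisor $A+cE'$ is ample for small $c>0$. As $B'$ is nef, it is ample for all $0<c<\tfrac rl$. In particular $-K_{X'}$ is ample, because $\tfrac1{a+1}=\tfrac r{l+1}$. By base point freeness, $B'$ defines a morphism $\pi\colon X'\to Y$ to a normal projective variety, which contracts $E'$ to a point $Q$ and is an isomorphism elsewhere. The divisor $B=\pi_*A$ is ample, $\pi^*B=B'$ and $-K_Y\sim(a+1)B$.

\paragraph{Step 4: the graded ring.} Let $R=R(Y,B)$. Its piece $R_k=H^0(X'\setminus E',kA)$ is the union of the spaces $R_{k,m}=H^0(X',kA+mE')$ for $m\in\ZZ$. There are exact sequences
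\[ 0\to\sO_{X'}(kA+(m-1)E')\to\sO_{X'}(kA+mE')\to\sO_E(kr-ml)\to0. \]
Indeed, $X'$ has cyclic quotient singularities along $E'$, so the first two sheaves are Cohen--Macaulay there. The cokernel therefore has depth 2 and is determined by its restriction to the smooth locus of $E'$.

If $0\neq f\in R_k$ has pole order $m$ along $E'$, define its \emph{leading form} to be
\[ \lead(f)=f|_{E'}\cdot T^m\in\CC[\alpha,u,\beta,T^{\pm1}]. \]
This is multiplicative in $f$, and has degree $kr$ if we put $\deg T=l$. The leading forms of $u,x,y,z,t$ are $u,\alpha^r,\alpha\beta,\beta^r,\gamma T^{-1}$, after scaling $\gamma$.

When $0\leq ml\leq kr$, the divisor
\[ kA+(m-1)E'-K_{X'}\sim(k+a+1)A+mE' \]
is nef and big by Step 3, so $R_{k,m}\to H^0(\sO_E(kr-ml))$ is onto by vanishing. Hence every monomial in $\alpha,u,\beta,T$ of degree divisible by $r$ is a leading form. These variables have degrees $1,0,-1,-1$ modulo $r$, so such monomials are the products of
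\[ u,\quad \alpha^r,\quad \alpha\beta,\quad \alpha T,\quad \beta^{r-j}T^j\quad(0\leq j\leq r). \]
Choose $\xi\in R_{a+1}$ and $\nu_j\in R_{ra-1+j}$ with leading forms $\alpha T$ and $\beta^{r-j}T^j$, taking $\nu_0=z$. Since $R_{k,0}=H^0(X,kA)$, induction on $m$ gives:
\begin{itemize}
\item[$(*)$] For $m\geq0$, the space $R_{k,m}$ is spanned by the monomials in $u,x,y,\xi,\nu_0,\ldots,\nu_r,t$ that it contains. In particular these elements generate $R$.
\end{itemize}

\paragraph{Step 5: the point $Q$.} Put $\zeta=\nu_{r-1}$ and $\theta=\nu_r$. For $f$ of degree $k$ and pole order $m$, let $\delta(f)=kr-ml$, which is the order of $f^l/\theta^k$ along $E'$. Then $\delta(\theta)=0$ and $\delta>0$ on the other generators, so $\theta$ is the only generator not vanishing at $Q$. The chart $(\theta\neq0)\subset Y$ is the quotient of $\Spec R/(\theta-1)$ by $\mu_l$. The other generators generate the maximal ideal $\frakn$ of the unique point over $Q$.

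We claim that $u,\xi,\zeta$ span $\frakn/\frakn^2$. The leading forms of $u,\xi,\zeta,\theta$ are $u,\alpha T,\beta T^{r-1},T^r$, and every leading form is a polynomial in these and $T^{-r}$. Given a generator, we can therefore subtract polynomials in $u,\xi,\zeta,\theta^{\pm1}$ until the remainder is zero or has larger $\delta$ than every generator. Multiply the remainder by a high power of $\theta$ and apply $(*)$. Each resulting monomial has larger $\delta$ than every generator, so it has at least two factors other than $\theta$. Thus the remainder lies in $\frakn^2$, which proves the claim.

The 3-fold $\Spec R/(\theta-1)$ is therefore smooth at $\frakn$, and $Q$ has type $\tfrac1l(1,a+1,l-1)$. Multiplying the weights by $r$ gives $\tfrac1l(r,1,l-r)$, so $Q$ is terminal. Hence $Y$ is a $\QQ$-Fano 3-fold and $\rho_{X'}=\rho_Y+1$. By Kawamata's theorem, $\pi$ is the Kawamata blowup of $Q$.

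\paragraph{Step 6: the invariants.} The basket of $Y$ consists of $Q$ and the singular points of $X\setminus E$. As $B'$ is numerically trivial on $E'$, we have $B^3=A^2\cdot B'=\tfrac dlA^3$. If $\Gamma$ has $n$ components, with exceptional divisors $F_1,\ldots,F_n$, then
\[ \Cl Y=\Cl X'/\ZZ E'=\big(\ZZ A\oplus\ZZ F_1\oplus\cdots\oplus\ZZ F_n\big)\big/\big(eA-F_1-\cdots-F_n\big). \]
This is free of rank $n$, with $B$ as part of a basis. So $\rho_Y=n$ and $q_Y=a+1$.

Discard $t$ in cases A.1 and A.3. The remaining generators have the degrees in Table \ref{Ytable}, and we check that none is redundant. Define the \emph{height} of a monomial in the generators to be its degree minus its pole order. Then $u,x$ have height 1, $y,\xi$ have height $a$, each $\nu_j$ has height $ra-1$, and $t$ has height $e+1\geq ra-1$. So a monomial of height $<ra$ is a monomial in $u,x,y,\xi$, or a $\nu_j$, or $t$, and these have linearly independent leading forms. In a homogeneous relation, the leading forms of the terms of least height must cancel. Hence no relation has a term of height $<ra$. This covers every generator except $t$ in case A.2, which is needed because the quadric spans $\PP^4$.

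\paragraph{Conclusion.} An admissible curve with $n$ components gives a $\QQ$-Fano 3-fold $Y$ with $\rho_Y=n$ and with all the other invariants of Table \ref{Ytable}. Both $\sigma$ and $\pi$ are $K_{X'}$-negative, and $\rho_{X'}=n+1$. So $\sigma$ is extremal, and the diagram is a Sarkisov link, exactly when $n=1$.

\section{Divisorial extractions as graphs}

We now find the admissible curves. When working near $P$ we set $u=1$, use holomorphic functions, and write $\frakm=(x,y,z)\subset\CC\{x,y,z\}$.

\subsection{Two linear systems of curves}\label{curves}

Let $\sL$ (in all cases) and $\sL'$ (in case A.3 only) be the linear systems of curves of degree $d$ with equations
\begin{align*}
\sL&:\quad \gamma=\sum_{j=0}^{r+1}c_j\,\alpha^{(r-1)(r+1-j)}\beta^j,\\
\sL'&:\quad \gamma=c_0\alpha^5+c_1\alpha^3\beta+c_2\alpha^2\beta^3+c_3\alpha\beta^5+c_4\beta^7,
\end{align*}
where the $c_j$ are forms in $u,x,y,z$. For $\sL$, the degree of $c_j$ on $X$ is $2$, $1$, $2$, $3-j$ in cases A.1--4 respectively, and $0$ in cases B.1--2. For $\sL'$ the degrees are $3,3,2,1,0$. In the notation of \cite{D18} the singularity types are $\Gamma_{(r+1,0,\ldots,0)}$ and $\Gamma_{(1,3)}$.

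\begin{lem}\label{general}
A general member $\Gamma$ of $\sL$ or $\sL'$ misses $\Sing X$ and is smooth away from $P$. It is irreducible in cases A.1--4 and has $r+1$ components in cases B.1--2. Near $P$, up to an invariant unit,
\[ \gamma=\prod_{i=0}^r(\beta-\lambda_i\alpha^{r-1})\quad\text{for }\sL,\qquad
\gamma=(\beta-\lambda_0\alpha^2)\prod_{i=1}^3(\alpha-\lambda_i\beta^2)\quad\text{for }\sL', \]
where the $\lambda_i\in\CC\{x,y,z\}$ take distinct values at $P$.
\end{lem}

\begin{proof}
Each system contains $\alpha^d$ and $\beta^{d/(ra-1)}$, so its only base point is $P$. Bertini's theorem gives the first claim. In cases A.1--4 the system also contains $u\alpha^{d-r}$, so it maps $E$ to a surface and its general member is irreducible. In cases B.1--2, $\gamma$ is a general binary form of degree $r+1$ in $\alpha^{r-1},\beta$, so it has $r+1$ distinct irreducible factors.

The values $c_j(P)$ are general. The Newton polygon of $\gamma$ then shows that its branches in $\CC^2$ are $\beta=\lambda\alpha^{r-1}+\cdots$ or $\alpha=\lambda\beta^2+\cdots$, in the numbers stated and with distinct constants $\lambda$. The group $\mu_r$ preserves these leading terms, hence each branch. So the coefficient of $\alpha^{r-1}$, respectively $\beta^2$, is a power series in $x$, respectively $z$.
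\end{proof}

\begin{lem}\label{functions}
For either product $\gamma$ of Lemma \ref{general} there are $h_0,\ldots,h_r\in\frakm\setminus\frakm^2$ and a product $h=\prod h_i^{n_i}$, with all $n_i\geq1$, such that:
\begin{enumerate}
\item[(i)] each $h_i$ cuts out a reduced curve on $E$, and $h|_E=\gamma^r$;
\item[(ii)] $\eta\in\frakm\cdot(h_i,h_j)$ for all $i\neq j$;
\item[(iii)] $\alpha$ and $\gamma/h_0$ are local coordinates on $\CC^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\sL$, put $y_i=y-\lambda_ix$ and
\[ h_i=\frac1x\Big(\eta+\prod_{k\neq i}y_k\Big),\qquad h=h_0\cdots h_r. \]
Then $h_i$ is holomorphic and $h_i\equiv z\bmod(x,y)$. On $E$ we have $h_i=\gamma/(\beta-\lambda_i\alpha^{r-1})$, which gives (i) and (iii). Condition (ii) follows from
\[ y_ih_i-y_jh_j=(\lambda_j-\lambda_i)\eta. \]

For $\sL'$, let $s_1,s_2,s_3$ be the elementary symmetric functions of $\lambda_1,\lambda_2,\lambda_3$, and put
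\[ h_0=x-s_1y^2+s_2yz-s_3z^2,\qquad h_i=(y-\lambda_iz)-\lambda_0(x-\lambda_iy^2)\quad(i=1,2,3). \]
On $E$ we have $h_0=\prod_{i=1}^3(\alpha-\lambda_i\beta^2)$ and $h_i=(\beta-\lambda_0\alpha^2)(\alpha-\lambda_i\beta^2)$. This gives (i) and (iii) with $h=h_0^2h_1h_2h_3$. For distinct $i,j\geq1$, the difference $\lambda_i-\lambda_j$ is a unit and $h_0\equiv x-\lambda_iy^2$ modulo $\frakm\cdot(y-\lambda_iz)$. Hence
\[ (h_i,h_j)=(z-\lambda_0y^2,\ y-\lambda_0x),\qquad (h_0,h_i)=(x-\lambda_iy^2,\ y-\lambda_iz), \]
and (ii) follows from
\[ \eta=x(z-\lambda_0y^2)-y^2(y-\lambda_0x)=z(x-\lambda_iy^2)-y^2(y-\lambda_iz). \qedhere \]
\end{proof}

\subsection{The extraction}

\begin{prop}\label{exists}
A general member $\Gamma$ of $\sL$ or $\sL'$ is admissible, and $X'$ is smooth along $F\setminus P'$.
\end{prop}

\begin{proof}
On a small neighbourhood $U$ of $P$ consider the ideal
\[ \sJ=\prod_{i=0}^r(\eta,h_i)^{n_i}. \]
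By Lemma \ref{functions}(i), at a point of $U\setminus P$ each $(\eta,h_i)$ is either $\sI_\Gamma$ or the unit ideal, and $\sJ=\sI_\Gamma^r$. So $\sJ$ extends by $\sI_\Gamma^r$ to an ideal sheaf on $X$, which is algebraic by GAGA. Let $\sigma\colon X'\to X$ be its normalised blowup. Over $X\setminus P$ this is the blowup of $\Gamma$. Over $U$ it is the normalisation of the closure
\[ Z\subset U\times(\PP^1)^{r+1} \]
of the graph of the functions $\tau_i=\eta/h_i$.

\emph{The fibre over $P$.} Fix $i$ and put $v=1/\tau_i$. The open set $(\tau_i\neq0)\subset Z$ is the closure of the graph of the remaining $\tau_j$ over the hypersurface
\[ V_i=(h_i=v\eta)\subset U\times\CC_v. \]
This hypersurface is smooth along the line $C_i=\{P\}\times\CC$, because $h_i\notin\frakm^2$ and $\eta\in\frakm^2$. For $j\neq i$, use (ii) to write $\eta=bh_i+ch_j$ with $b,c\in\frakm$. Then on $V_i$
\[ \tau_j=\frac{c}{1-bv}, \]
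which is holomorphic near $C_i$ and vanishes on $C_i$. So the graph is isomorphic to $V_i$ near $C_i$. It follows that the fibre of $Z$ over $P$ is the union of the $r+1$ coordinate axes through the point $O=(\tau_0=\cdots=\tau_r=0)$, and that $Z\setminus O$ is smooth.

Thus $\sigma^{-1}(P)$ consists of the disjoint affine lines $C_i$ and finitely many points over $O$. Each $C_i$ has just one of these points in its closure, and the fibre is connected by Zariski's main theorem. So there is a single point $P'$ over $O$.

The $\sigma$-ample invertible sheaf $\sJ\sO_{X'}$ equals $\sO_{X'}(-rF)$, since the two agree outside a curve. The birational transform of $E$ in $Z$ is $E\times\{0\}$, so $E'\to E$ is finite and birational. It is an isomorphism because $E$ is normal. This proves (a) and (b) of Definition \ref{adm}.

\emph{The point $P'$.} Near $P'$ each $h_i$ divides $\eta$, so $h$ generates $\sJ\sO_{X'}$. Therefore, near $P'$,
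\[ \divi h=rF,\qquad \divi\eta=E'+F,\qquad \divi h_0\leq F, \]
the last because $h_0$ divides both $h$ and $\eta$. Let $W$ be the normalisation of the $\mu_r$-cover $(f^r=h)$ of a neighbourhood of $P'$, where $f$ has weight $-1$. It is \'etale away from $P'$, and $\divi f$ is the preimage of $F$. Choose $\phi\in\frakm$ restricting to the invariant function $\alpha\gamma$ on $E$. Then $\phi$ vanishes on $F$, so the three functions
\begin{equation}\label{orbinates}
\eta/f,\qquad \phi/f,\qquad f/h_0
\end{equation}
are holomorphic on $W$. We show that they are coordinates.

The divisor of $\eta/f$ is the reduced preimage $\widetilde E$ of $E'$. As $W$ is normal, $\eta/f$ generates the ideal of $\widetilde E$. Over $E\setminus\Gamma$ the cover $\widetilde E$ is given by $f^r=\gamma^r$, and $\gamma$ separates the points of each $\mu_r$-orbit there. So the normalisation of $\widetilde E$ is the germ of $\CC^2_{\alpha,\beta}$, with $f=\gamma$. In particular $W$ has just one point over $P'$.

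The last two functions in \eqref{orbinates} pull back to $\alpha$ and $\gamma/h_0$, which are coordinates on $\CC^2$ by (iii). Hence $\CC^2\to\widetilde E$ is an isomorphism, and the functions \eqref{orbinates} generate the maximal ideal of $W$. So $W$ is smooth, with coordinates of weights $1,1,-1$. This proves (c). Finally $X'$ has only terminal quotient singularities, so it is $\QQ$-factorial.
\end{proof}

\subsection{There are no other admissible curves}

\begin{prop}\label{unique}
Every admissible curve belongs to $\sL$ or, in case A.3, to $\sL\cup\sL'$.
\end{prop}

\begin{proof}
An invariant monomial divisible by $\alpha$ is either a nonconstant monomial in $x,y$, or $yz$ times a monomial in $y,z$. So $\alpha\gamma$ is the restriction to $E$ of a polynomial
\[ \phi=p(x,y)+yz\,\psi(y,z),\qquad p(0,0)=0. \]
If $p\in(x,y)^r$ then $\Gamma\in\sL$, because dividing $x^r,x^{r-1}y,\ldots,y^r,yz$ by $\alpha$ gives the monomials defining $\sL$. Consider the pencil of surfaces $S_\epsilon=(\eta+\epsilon\phi=0)$ through $\Gamma$, near $P$.

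\emph{Claim: for general $\epsilon$, the point $P\in S_\epsilon$ is neither smooth nor of type $A_{n-1}$ with $n<r$.} Write $\sigma^*S_\epsilon=F+S'_\epsilon$. The divisor $S'_\epsilon$ passes through $P'$, since $F$ is not Cartier there. It contains no component of $\sigma^{-1}(P)$, since $S'_0=E'$ contains none. So $S'_\epsilon\to S_\epsilon$ is finite and birational near $P$. If the claim fails, then $S_\epsilon$ is normal and this map is an isomorphism. The preimage of $S'_\epsilon$ under $\CC^3\to\CC^3/\mu_r$ is then a hypersurface germ which is smooth away from the origin. It is irreducible, as two components would meet in a curve. So the punctured germ $S_\epsilon\setminus P$ has a connected \'etale cover of degree $r$. But its fundamental group has order less than $r$. This proves the claim.

In particular $p\in(x,y)^2$, which settles the cases with $r=2$. Put $c=\psi(0,0)$.

In cases B.1--2, both $\alpha\gamma$ and $yz$ have degree $r$ on $X$, so $\psi=c$. Moreover $c\neq0$, since $P_z\notin\Gamma$. Put $x'=x+\epsilon cy$ and absorb all multiples of $x'$ into a new coordinate $z'$. The equation of $S_\epsilon$ becomes
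\[ x'z'=y^r-\epsilon\,p(-\epsilon cy,y). \]
If $p$ had multiplicity $n<r$, this would be an $A_{n-1}$ point for general $\epsilon$. So $p\in(x,y)^r$.

In case A.3, the quadratic part of $\eta+\epsilon\phi$ is $(x+\epsilon cy)z+\epsilon p_2(x,y)$, where $p_2$ is the quadratic part of $p$. By the claim this form is degenerate, so $p_2(-\epsilon c,1)=0$ for all $\epsilon$. If $c\neq0$, then $p_2=0$ and $\Gamma\in\sL$. If $c=0$, then $p$ has no $y^2$ term, so
\[ \phi\in(x^2,\ xy,\ y^3,\ y^2z,\ yz^2). \]
Dividing these five monomials by $\alpha$ gives those defining $\sL'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{exists}, the construction of \S1 applies to a general member of $\sL$ or $\sL'$. By Lemma \ref{general}, this curve is irreducible in cases A.1--4, has four components in case B.1 and has five in case B.2. The conclusion of \S1 now gives the diagram, the invariants, and statements 1 and 2.

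The input of the construction is a pair $(g,\Gamma)$, with $g$ in an open subset of a vector space. For each $g$, the closure of the set of admissible curves is $\sL$, or $\sL\cup\sL'$ in case A.3, by Propositions \ref{exists} and \ref{unique}. So the construction gives one irreducible family for each linear system, and nothing else. Proposition \ref{different} below shows that the two families in case A.3 are different, which completes statement 3. \qed

\section{Comparing the A.3 families}

\begin{prop}\label{different}
In case A.3, general members of $\sL$ and $\sL'$ have non-isomorphic singularities at $P$. A general 3-fold $Y$ of either family is isomorphic to no member of the other.
\end{prop}

\begin{proof}
By Lemma \ref{general}, both curves have four smooth branches at $P$. For $\sL$ the tangent directions are $(1,\lambda_i(P),0)$ for $0\leq i\leq3$, and they span a plane. For $\sL'$ they are $(1,\lambda_0(P),0)$ and $(0,\lambda_i(P),1)$ for $1\leq i\leq3$, and they span a 3-dimensional space. This span lies in the Zariski tangent space of $\Gamma$, so its dimension is an invariant of the curve germ.

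Next, $Y$ determines the triple $(X,E,\Gamma)$. Indeed $Q$ is its only non-Gorenstein point, $E'\subset X'$ is the exceptional divisor of the Kawamata blowup of $Q$, and for irreducible $\Gamma$ the map $\sigma$ is the other extremal contraction of $X'$. An isomorphism between two such 3-folds of Picard rank 1 therefore identifies the germs of $(E,\Gamma)$ at $P$. It lifts to the local universal covers $\CC^2$ and identifies the plane curve germs $(\gamma=0)$.

Modulo $(\alpha,\beta)^5$, every $\gamma$ in $\sL$ is a constant multiple of $\beta^4$, and every $\gamma$ in $\sL'$ is a constant multiple of $\alpha^3\beta$. The constant is nonzero for a general member. So a general germ from one system is isomorphic to no germ from the other.
\end{proof}

\end{document}
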